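# Density of Hypersurfaces with Indecomposable Higher Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the smooth complex hypersurfaces $X$ of dimension $n\ge2$ and degree $d$ with an indecomposable cycle in $\mathrm{CH}^n(X,1)$ are dense among all smooth hypersurfaces if and only if $d\ge n+2$. For $n=2$, density holds already for surfaces over number fields with Picard number one and nontrivial real regulator. We also construct hypersurfaces with indecomposable cycles in $\mathrm{CH}^p(X,1)$ for every triple $(n,d,p)$ allowed by the Hodge numbers.

## Introduction

Let $X\subset\mathbb P^{n+1}$ be a smooth complex hypersurface of degree $d$ and dimension $n\ge2$. Let $\mathrm{CH}^p_{\rm ind}(X,1)_{\mathbb Q}$ be the quotient of the higher Chow group $\mathrm{CH}^p(X,1)_{\mathbb Q}$ [4] by the image of $\mathbb C^*\otimes\mathrm{CH}^{p-1}(X)_{\mathbb Q}$. Rosenschon and Saito [18] proved a nonvanishing theorem for external products which takes as input a higher cycle with nonzero class in reduced Deligne cohomology. They found such cycles on certain even dimensional hypersurfaces of each degree $d\ge4$. The question behind these examples is: Which hypersurfaces carry an indecomposable higher cycle?

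On a very general surface of degree $d\ge5$ the reduced cycle map is zero [15]. Beilinson's conjectures [2] predict, on the other hand, that the image of the real regulator spans its target for every surface over $\overline{\mathbb Q}$. The exceptional surfaces should therefore be dense, as the classical Noether–Lefschetz locus is [8]. Density is known for quartic surfaces ([7], [9]), and more generally for $d=2n$, where Voisin [24] found indecomposable cycles on the very general hypersurface. For $d>2n$ the examples known to us ([15], [16], [18]) lie in proper Zariski closed subsets.

We settle the density question in codimension $n$. Let $U_{n,d}$ be the space of forms of degree $d$ defining smooth hypersurfaces in $\mathbb P^{n+1}$, with its classical topology.

**0.1. Theorem.** *Let $n\ge2$. If $d\ge n+2$, the hypersurfaces $X$ with $\mathrm{CH}^n_{\rm ind}(X,1)_{\mathbb Q}\ne0$ are dense in $U_{n,d}$. If $d\le n+1$, there are none.*

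The second assertion is a standard consequence of [5]. For the first we use plane curves with one node whose two preimages in the normalization differ by a torsion divisor class. Such a curve supports a higher cycle. We show that these curves are dense among the curves with one node, and that the cycle is indecomposable on a very general hypersurface having the curve as a plane section, see (3.3) and (4.3). For $n\ge3$ the reduced Deligne cohomology in question is zero, so it cannot detect the cycle. For surfaces we get a stronger statement.

**0.2. Theorem.** *Let $d\ge4$. The surfaces $X$ with the following three properties are dense in $U_{2,d}$: $X$ is defined over $\overline{\mathbb Q}$; it has Picard number one; and there is $\zeta\in\mathrm{CH}^2(X,1)$, defined over $\overline{\mathbb Q}$, whose real regulator has nonzero primitive part.*

These cycles satisfy the hypothesis of [18, 0.1] with $k=\overline{\mathbb Q}$. Theorem (0.2) falls short of Beilinson's prediction in two ways: it concerns a dense set of algebraic points and not all of them, and it gives a nonzero class and not a spanning set.

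The same cycles decide the existence question in the other codimensions. For $n+2\le2p\le2n$, the Hodge number $h^{p,n-p}(X)$ is nonzero exactly when $d(n-p+1)\ge n+2$.

**0.3. Theorem.** *Assume $2p\ge n+2$ and $d(n-p+1)\ge n+2$. Then some smooth hypersurface $X$ of dimension $n$ and degree $d$ has $\mathrm{CH}^p_{\rm ind}(X,1)_{\mathbb Q}\ne0$. If $2p>n+2$, we can choose $X$ so that this group is uncountable.*

The case $2p=n+2$, $d\ge4$ follows from [18, 0.2]. Outside the range of (0.3) the group is expected to vanish for all $X$, see (5.4).

Several ingredients come from earlier work. Nodal sections with a torsion condition were used on quartics by Collino [9]. The density of torsion points is deduced from the rank of a Betti map, as in [1], and we compute this rank by a degeneration to an electrical network, compare [11]. Our criterion for indecomposability is a version, for correspondences, of theorems on external products due to Rosenschon–Saito [17, 0.3] and Kerr–Lewis [13, 6.2]. We apply it to the rational map of Shioda and Katsura [22], and then use specialization as in [10]. What links these steps is that every nodal plane curve is a section of a smooth cyclic cover of the plane, on which the regulator can be computed.

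Section 1 fixes notation and recalls standard facts, and Section 2 proves the criterion. Section 3 treats nodal curves and cyclic covers. Theorems (0.1) and (0.2) are proved in Section 4, and Theorem (0.3) in Section 5.

## 1. Preliminaries

**1.1. Cycle map.** A higher cycle is *decomposable* if its image in $\mathrm{CH}^p_{\rm ind}(X,1)_{\mathbb Q}$ is zero, and *indecomposable* otherwise. "Very general" means outside a countable union of proper closed subvarieties.

Let MHS be the category of graded-polarizable mixed $\mathbb Q$-Hodge structures. A smooth variety $V$ has a complex $K(V)\in D^b\mathrm{MHS}$ with cohomology $H^i(V):=H^i(V,\mathbb Q)$, and $K(V\times V')=K(V)\otimes K(V')$. Since $\mathrm{Ext}^i$ vanishes in MHS for $i>1$, the complex $K(V)$ is isomorphic to $\bigoplus H^i(V)[-i]$. There is a cycle map
$$cl:\mathrm{CH}^p(V,m)_{\mathbb Q}\to\mathrm{Hom}\bigl(\mathbb Q,K(V)(p)[2p-m]\bigr),\tag{1.1.1}$$
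compatible with pull-backs, products and projective push-forwards ([3], [12], [19]).

For a smooth projective surface $S$ and $(p,m)=(2,1)$, the target is
$$\mathrm{Ext}^1(\mathbb Q,H^2(S)(2))=H^2(S,\mathbb C)/\bigl(F^2+H^2(S,\mathbb Q(2))\bigr).\tag{1.1.2}$$
The *reduced class* is obtained by dividing $H^2(S)$ by the Hodge classes. The *real regulator* is obtained by replacing $\mathbb Q(2)$ with $\mathbb R(2)$.

**1.2. Membrane integrals.** Let $\omega$ be a holomorphic 2-form on $S$, and let $\mathrm{Per}(\omega)$ be the group of its integrals over $H_2(S,\mathbb Q)$. Applying $(2\pi i)^{-2}\int_S(\cdot)\wedge\omega$ to $cl(\zeta)$, we get
$$\langle\zeta,\omega\rangle\in\mathbb C/\mathrm{Per}(\omega).$$
Suppose that $\zeta$ is given by a curve $C\subset S$ and a rational function $\varphi$ on its normalization. Let $\gamma$ be the image of $\varphi^{-1}[0,\infty]$ in $C$. If $\Sigma$ is a 2-chain on $S$ with $\partial\Sigma=\gamma$, then
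$$\langle\zeta,\omega\rangle=\pm\int_\Sigma\omega,\tag{1.2.1}$$
see [14] and [18, 3.1]. As $\omega$ vanishes on $C$, we may replace $\gamma$ by any cycle homologous to it in $C$.

**1.3. Spreading out.** Let $\mathcal X\to V$ be a smooth projective morphism with $V$ smooth and irreducible, and let $\Xi\in\mathrm{CH}^p(\mathcal X,1)_{\mathbb Q}$. Assume that these data are defined over a countable algebraically closed field $k\subset\mathbb C$. A very general point $v\in V(\mathbb C)$ is generic over $k$. If $\Xi_v$ is decomposable for such a point, then there is an étale $k$-morphism $T\to V$, with $T$ affine and irreducible, such that
$$\Xi_T=\sum_i u_i\cdot Z_i,\qquad u_i\in\mathcal O(T)^*,\quad Z_i\in\mathrm{CH}^{p-1}(\mathcal X_T)_{\mathbb Q}.\tag{1.3.1}$$
Indeed, the relation over $\mathbb C$ descends to a smooth $k$-variety dominating $V$, and we restrict it to a locally closed subvariety which is étale over $V$.

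**1.4. Lemma.** *With the above notation, if $\Xi_{v_0}$ is indecomposable for one point $v_0$, then $\Xi_v$ is indecomposable for very general $v$.*

*Proof.* Enlarge $k$ so that $v_0$ is defined over it, and suppose that (1.3.1) holds. Take a curve through $v_0$ which meets the image of $T$, a component of its preimage in $T$, and a place of the function field $K$ of this component lying over $v_0$. Let $\mathcal O\subset K$ be the valuation ring, $\pi$ a uniformizer, and $\partial$ the boundary map in the localization sequence for $\mathcal X_{\mathcal O}$.

The map $\partial$ is linear, up to sign, over the higher Chow ring of $\mathcal X_{\mathcal O}$. Hence $\partial(\pi\cdot\Xi_K)=\pm\Xi_{v_0}$. Likewise $\partial(\pi\cdot u_i\cdot Z_i)$ is, up to sign, the product of the tame symbol of $\{\pi,u_i\}$ with the specialization of $Z_i$. So $\Xi_{v_0}$ is decomposable, a contradiction.

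**1.5. Lemma.** *If $d\le n+1$, then $\mathrm{CH}^n_{\rm ind}(X,1)_{\mathbb Q}=0$ for every $X$ in $U_{n,d}$.*

*Proof.* Since $X$ is Fano, $\mathrm{CH}_0(X)_{\mathbb Q}=\mathbb Q$. By [5] the diagonal equals $X\times\{x\}+Z$ in $\mathrm{CH}^n(X\times X)_{\mathbb Q}$, where $Z$ is supported on $D\times X$ for a divisor $D$. The first term acts on $\mathrm{CH}^n(X,1)_{\mathbb Q}$ through $\mathrm{CH}^0(\mathrm{pt},1)=0$. The second acts through $\mathrm{CH}^n(\widetilde D,1)_{\mathbb Q}$, where $\widetilde D$ is a resolution of $D$. Every element of this group is decomposable because $\dim\widetilde D=n-1$, and correspondences preserve decomposability.

## 2. External products

**2.1. Two quotients.** Fix integers $p$ and $q\ge0$, and put $j=2p-q-2$. For a smooth connected projective variety $X$, let $N_X\subset H^j(X)$ be the largest Hodge substructure contained in $F^{p-q-1}$, and put $H_X=H^j(X)/N_X$. For a smooth connected variety $T$ of dimension $q$, let $L_T$ be the quotient of $H^q(T)$ by its largest mixed Hodge substructure contained in $F^1$.

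By maximality, $H_X$ has no nonzero substructure in $F^{p-q-1}$, and $L_T$ has none in $F^1$. If $L$ is a subquotient of $H^q(T)$, then $L^\vee(-p')$ is equal to its own $F^{p'-q}$. Therefore
$$\mathrm{Hom}(\mathbb Q,L\otimes H_X(p'))=0\quad\text{for }p'\ge p-1.\tag{2.1.1}$$
Similarly $H^{q-1}(T)(-1)$ is equal to its own $F^1$, so
$$\mathrm{Hom}(H^{q-1}(T),L_T(1))=0.\tag{2.1.2}$$

Let $T\to Y$ be étale, with $Y$ smooth, connected and projective. Then
$$L_Y\to L_T\ \text{ is injective}.\tag{2.1.3}$$
To see this, choose a normal crossing compactification $\overline T$ which maps to $Y$. The map $\mathrm{Gr}_F^0H^q(Y)\to\mathrm{Gr}_F^0H^q(T)$ is the injection $H^q(Y,\mathcal O)\to H^q(\overline T,\mathcal O)$. So a substructure of $H^q(Y)$ whose image lies in $F^1$ lies in $F^1$ itself.

Choose a splitting of $K(X)$, which gives a morphism $K(X)\to H_X[-j]$. If $T$ is affine, it has no cohomology above degree $q$, so there is a canonical morphism $K(T)\to L_T[-q]$. Composing these with (1.1.1), we obtain
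$$\rho_T:\mathrm{CH}^p(T\times X,1)_{\mathbb Q}\to\mathrm{Ext}^1(\mathbb Q,L_T\otimes H_X(p)).$$

**2.2. Lemma.** *We have $\rho_T(u\cdot Z)=0$ for $u\in\mathcal O(T)^*$ and $Z\in\mathrm{CH}^{p-1}(T\times X)_{\mathbb Q}$. If $q>0$, then $\rho_T$ also vanishes on cycles pulled back from $X$.*

*Proof.* The class of $Z$ gives a morphism $z:\mathbb Q\to K(T)\otimes H_X(p-1)[q]$. Its image in $\mathrm{Hom}(\mathbb Q,H^q(T)\otimes H_X(p-1))$ is zero by (2.1.1). So $z$ factors through $\tau_{\le q-1}K(T)\otimes H_X(p-1)[q]$. Up to sign, $\rho_T(u\cdot Z)$ is then obtained by applying
$$\tau_{\le q-1}K(T)\to K(T)\xrightarrow{\ cl(u)\ }K(T)(1)[1]\to L_T(1)[1-q]$$
to the first factor. This composition is determined by its effect on $H^{q-1}$, and it is zero by (2.1.2). The last assertion holds because $\mathrm{Hom}(\mathbb Q,L_T[-q])=0$ for $q>0$.

**2.3. Theorem.** *Let $S,Y,X$ be smooth connected projective varieties with $\dim S=2$ and $\dim Y=q\ge0$. Let $\zeta\in\mathrm{CH}^2(S,1)$ and $\Gamma\in\mathrm{CH}^p(S\times Y\times X)$. Let $\Omega$ be the set of holomorphic 2-forms $\omega$ on $S$ such that $\omega\wedge\beta\in\Gamma^*H^*(X,\mathbb C)$ for some nonzero holomorphic $q$-form $\beta$ on $Y$. Assume one of the following:*

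(a) *$\langle\zeta,\omega\rangle\ne0$ for some $\omega\in\Omega$;*

(b) *$\Omega=H^0(S,\Omega_S^2)$, and the reduced class of $\zeta$ is nonzero.*

*Then $\Gamma_*(\zeta\times y)\in\mathrm{CH}^p(X,1)$ is indecomposable for very general $y\in Y$. If $q>0$, these cycles give uncountably many elements of $\mathrm{CH}^p_{\rm ind}(X,1)_{\mathbb Q}$.*

*Proof.* View $\Gamma$ as a correspondence from $S$ to $Y\times X$, and put $\Xi=\Gamma_*\zeta\in\mathrm{CH}^p(Y\times X,1)$. Its restriction over $y$ is $\Gamma_*(\zeta\times y)$. A Künneth component of $\Gamma$ induces a morphism of pure Hodge structures
$$\mu:H^2(S)(2)\to L_Y\otimes H_X(p).$$

We first show that $\mathrm{Ker}\,\mu$ is orthogonal to every $\omega\in\Omega$. Write $\omega\wedge\beta=\Gamma^*\alpha$. We may assume that $\alpha$ has pure type, necessarily $(m-p+q+2,m-p)$ with $m=\dim X$. It pairs nontrivially only with $H^{p-q-2,p}(X)$, so it annihilates $N_X$. In the same way $\overline\beta$ pairs only with $H^{q,0}(Y)$. By Hodge symmetry it annihilates every Hodge substructure of $H^q(Y)$ contained in $F^1$. For $v\in\mathrm{Ker}\,\mu$ we thus have
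$$0=\int_{Y\times X}\Gamma_*v\wedge\overline\beta\wedge\alpha=\pm\int_Sv\wedge\omega\cdot\int_Y\beta\wedge\overline\beta,$$
and the last integral is nonzero.

If $\mu_*cl(\zeta)$ were zero, then by semisimplicity $cl(\zeta)$ would come from $\mathrm{Ext}^1(\mathbb Q,\mathrm{Ker}\,\mu)$. This contradicts (a). It also contradicts (b), since in that case $\mathrm{Ker}\,\mu$ consists of Hodge classes. Hence $\mu_*cl(\zeta)\ne0$.

Now let $T\to Y$ be étale, with $T$ affine and connected. The class of $\zeta$ factors through $\tau_{\le2}K(S)(2)[3]$. The morphism $\tau_{\le2}K(S)(2)[2]\to L_T\otimes H_X(p)$ induced by $\Gamma$ is determined by its effect on $H^2(S)(2)$. So $\rho_T(\Xi_T)$ is the image of $\mu_*cl(\zeta)$ under
$$\mathrm{Ext}^1(\mathbb Q,L_Y\otimes H_X(p))\to\mathrm{Ext}^1(\mathbb Q,L_T\otimes H_X(p)).$$
This map is injective, by (2.1.3) and by (2.1.1) applied to $L_T/L_Y$. Therefore
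$$\rho_T(\Xi_T)\ne0\quad\text{for every such }T.\tag{2.3.1}$$
By (2.2) no relation (1.3.1) can hold, which proves the first assertion.

If $q>0$, the same argument applies to $\Xi-pr_X^*c$ for any $c\in\mathrm{CH}^p(X,1)_{\mathbb Q}$. So each fiber of the map $Y(\mathbb C)\to\mathrm{CH}^p_{\rm ind}(X,1)_{\mathbb Q}$ lies in a countable union of proper closed subvarieties, and the image is uncountable.

## 3. Nodal plane curves

**3.1. Construction.** Let $d\ge4$. Let $B$ be the set of forms $h(x_0,x_1,x_2)$ of degree $d$ such that $C=\{h=0\}$ has exactly one singular point, an ordinary double point. This is the smooth locus of the discriminant hypersurface, so it is a connected complex manifold.

The curve $C$ is irreducible, and its normalization $\widetilde C$ has genus $g=\binom{d-1}2-1$. Let $P_+,P_-\in\widetilde C$ be the points over the node. We say that $h$, or $C$, is of *torsion type* if
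$$\mathrm{div}\,\varphi=N(P_+-P_-)$$
for some $N>0$ and some rational function $\varphi$ on $\widetilde C$. The divisor of $\varphi$ on $C$ is then zero. So $(C,\varphi)$ defines a cycle $\zeta_C\in\mathrm{CH}^n(X,1)$ on any smooth $n$-fold $X$ containing $C$.

**3.2. Periods near a node.** Let $C_s$ be a family of plane curves over a small polydisc. Assume that $C_0$ is nodal, and that near each node $e$ the family is $\xi\eta=s_e$, where the $s_e$ are coordinates on the polydisc. Let $\delta_e$ be the loop $|\xi|=r$ for a fixed small $r$. Let $\theta$ be a holomorphic family of sections of the dualizing sheaves. Near $e$ we can write
$$\theta=\Bigl(a_0(s)+\sum_{k>0}\bigl(a_k(s)\xi^k+a_{-k}(s)\eta^k\bigr)\Bigr)\frac{d\xi}{\xi}.$$
Its integral from $\xi=r$ to $\eta=r$ is $a_0(s)\log s_e$ plus a holomorphic function of $s$. So if $\gamma_s$ is a continuous family of 1-cycles crossing the neck at $e$ with multiplicity $c_e$, then
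$$\int_{\gamma_s}\theta=\frac1{2\pi i}\sum_ec_e\Bigl(\int_{\delta_e}\theta\Bigr)\log s_e+\psi(s),\tag{3.2.1}$$
where $\psi$ is holomorphic on the whole polydisc. If $\gamma_s$ avoids the neck at $e$, the formula holds also where $s_e=0$.

**3.3. Theorem.** *The forms of torsion type with coefficients in $\overline{\mathbb Q}$ are dense in $B$.*

*Proof.* For $h\in B$ there is a unique differential $\theta_h$ on $\widetilde C$ which has simple poles with residues $\pm1/2\pi i$ at $P_\pm$, no other poles, and only real periods. Its cohomology class lies in an affine hyperplane of $H^1(\widetilde C\setminus\{P_\pm\},\mathbb R)$. Locally on $B$ this defines a real analytic map $\Psi$ to $\mathbb R^{2g}$, unique up to an integral affine transformation. If the periods lie in $\frac1N\mathbb Z$, the function $\exp(2\pi iN\int\theta_h)$ shows that $h$ is of torsion type.

The set where $\Psi$ is not a submersion is a real analytic subset of the connected manifold $B$. If it is a proper subset, the forms of torsion type are therefore dense. For each $N$, the condition $N(P_+-P_-)\sim0$ defines a closed subvariety of $B$ over $\overline{\mathbb Q}$, and its algebraic points are dense in it. So it suffices to find one point where $\Psi$ is a submersion.

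Let $h_0=\ell_1\cdots\ell_d$ define $d$ lines in general position. Its nodes correspond to the edges $e=\{i,j\}$ of the complete graph on $d$ vertices. Let $\ell$ be a linear form vanishing at no node. The form $h_e=\ell^2\prod_{k\ne i,j}\ell_k$ vanishes at all nodes except $e$. Hence, after a change of coordinates on the base, the family $h_0+\sum u_eh_e$ is as in (3.2).

Put $e_0=\{1,d\}$. Orient $e_0$ from $d$ to $1$, and orient every other edge from its smaller to its larger vertex. At each node take $\xi$ to be the coordinate on the branch of the initial vertex. Let $\Lambda$ be the group of integral 1-cycles $c=(c_e)$ of the graph, and let $\Lambda_0$ be the subgroup where $c_{e_0}=0$. It has rank $g$.

The map $\theta\mapsto(\int_{\delta_e}\theta)_e$ identifies the sections of the dualizing sheaf of $C_s$ with $\Lambda\otimes\mathbb C$. This holds for $s=0$ by the residue theorem, and hence for small $s$. Write $\theta_b$ for the section corresponding to $b$.

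We now restrict to the locus where $s_{e_0}=0$ and all other $s_e$ are nonzero. This locus lies in $B$. Lift a basis of $\Lambda_0$ to cycles on $C_s$ avoiding the neck at $e_0$, and extend linearly to get $\gamma_c$ for $c\in\Lambda_0$. The $\gamma_c$ and the $\delta_e$ generate the first homology of $C_s$ minus its node. Define $\Phi(s,b)\in\mathrm{Hom}(\Lambda_0,\mathbb C)$ by
$$\Phi(s,b)(c)=\int_{\gamma_c}\theta_b=\frac1{2\pi i}\sum_{e\ne e_0}b_ec_e\log s_e+\psi(s;b,c).\tag{3.3.1}$$
Here $\psi$ is bilinear in $(b,c)$ and holomorphic at $s=0$. Let $b(s)$ be the unique real $b$ with $b_{e_0}=1$ for which $\Phi(s,b)$ is real. Then
$$\Psi(s)=\bigl(b(s),\Phi(s,b(s))\bigr).$$
Suppose that $\partial\Phi/\partial s$ is surjective at $(s,b(s))$. By the implicit function theorem, the equation $\Phi(s',b')=a'$ then has a solution $s'$ depending smoothly on the real data $(b',a')$ near $\Psi(s)$. This gives a local section of $\Psi$ through $s$, so $\Psi$ is a submersion at $s$.

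It remains to find such an $s$. Every edge lies on a simple oriented cycle through $e_0$. Averaging these cycles gives $b^0\in\Lambda\otimes\mathbb R$ with $b^0_{e_0}=1$ and all $b^0_e>0$. For $e=\{i,j\}\ne e_0$ with $i<j$, put $\lambda_e=(j-i)/b^0_e>0$. Then $(\lambda_eb^0_e)$ is a coboundary on the graph with $e_0$ removed, so
$$\sum_{e\ne e_0}\lambda_eb^0_ec_e=0\quad\text{for all }c\in\Lambda_0.$$

Take $s_e=\varepsilon^{\lambda_e}$ and let $\varepsilon\to0$. By (3.3.1), the bilinear form $2\pi|\log\varepsilon|^{-1}\,\mathrm{Im}\,\Phi(s,b)(c)$ tends to $\sum\lambda_eb_ec_e$, which is positive definite on $\Lambda_0\otimes\mathbb R$. Hence $b(s)\to b^0$, and
$$2\pi i\,s_e\frac{\partial\Phi}{\partial s_e}(s,b(s))\longrightarrow(c\mapsto b^0_ec_e).$$
These limits span $\mathrm{Hom}(\Lambda_0,\mathbb C)$ because no $b^0_e$ is zero. So $\partial\Phi/\partial s$ is surjective for small $\varepsilon$, as required.

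**3.4. Cyclic covers.** Let $h$ be of torsion type, and choose coordinates in which the node is $(1:0:0)$. Put
$$f_t=h+t^dx_0^d,\qquad S_t=\{w^d=f_t(x)\}\subset\mathbb P^3.$$
For $t$ in a small punctured disc $\Delta^*$, the curve $f_t=0$ is smooth, and hence so is $S_t$. The plane $w=tx_0$ cuts out $C$ on $S_t$. We write $\zeta_t$ for the cycle $\zeta_C$ on $S_t$. Let $\omega_t$ be the holomorphic 2-form given in the chart $x_0=1$ by
$$\omega_t=\mathrm{Res}\ \frac{w^{d-4}\,dx_1\wedge dx_2\wedge dw}{f_t-w^d}.$$
As $S_t$ is simply connected, we can choose chains $\Sigma_t$ as in (1.2), depending continuously on a point of the universal cover of $\Delta^*$. Put $I(t)=\int_{\Sigma_t}\omega_t$.

**3.5. Proposition.** *The periods of $\omega_t$ are single valued on $\Delta^*$, but $I(t)$ is not. In particular, $\langle\zeta_t,\omega_t\rangle\ne0$ for all but countably many $t$.*

*Proof.* The surface $S_0$ has one singular point, near which the family is $\xi\eta=w^d-t^d$. This family has a simultaneous resolution [6]. So the monodromy on $H_2(S_t,\mathbb Q)$ is trivial, and the periods are single valued. Changing $\Sigma_t$ changes $I(t)$ by a period, so we may use any convenient chains.

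Consider the curves $C_s=\{h=sx_0^d\}$ and the forms $\theta_s=dx_1\wedge dx_2/dh$. The cycle $\gamma$ of (1.2) crosses the node $\pm N$ times. Choose a continuous family of cycles $\gamma_s$ in the affine part of $C_s$ whose limit $\gamma_0$ is homologous to $\gamma$ in $C$. The form $\theta_0$ has nonzero residues at the node, so (3.2.1) gives
$$P(s):=\int_{\gamma_s}\theta_s=A(s)\log s+A'(s),$$
with $A,A'$ holomorphic at $0$ and $A(0)\ne0$.

The section of $S_t$ on which $w$ is constant is $C_s$ with $s=w^d-t^d$, and $\omega_t=\pm w^{d-4}dw\wedge\theta_s$. Consider the chain
$$\Sigma'_t=\bigcup_{0\le\tau\le1}\gamma_{(\tau^d-1)t^d}\times\{w=\tau t\}.$$
Its boundary is the difference of $\gamma_0\times\{w=t\}$ and a cycle $\gamma'_t$ contained in $\{w=0\}$. We have
$$\pm\int_{\Sigma'_t}\omega_t=t^{d-3}\int_0^1\tau^{d-4}P\bigl((\tau^d-1)t^d\bigr)\,d\tau=t^{d-3}\bigl(A_1(t)\log t+A_2(t)\bigr),\tag{3.5.1}$$
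where $A_1,A_2$ are holomorphic at $0$ and $A_1(0)=\frac{d}{d-3}A(0)\ne0$.

Choose a continuous family of chains $\Sigma''_t$ with $\partial\Sigma''_t=\gamma'_t$, and take $\Sigma_t=\Sigma'_t+\Sigma''_t$. Let $\sigma$ be the automorphism $w\mapsto\epsilon w$ of $S_t$, where $\epsilon=e^{2\pi i/d}$. It fixes $\gamma'_t$ pointwise, so $\Sigma''_t-\sigma\Sigma''_t$ is a cycle. Since $\sigma^*\omega_t=\epsilon^{d-3}\omega_t$, the function
$$(1-\epsilon^{d-3})\int_{\Sigma''_t}\omega_t$$
is a period. Moreover $\epsilon^{d-3}\ne1$ because $d\ge4$. So the integral over $\Sigma''_t$ is single valued, and (3.5.1) shows that $I(t)$ is not.

It follows that for each of the countably many classes $c\in H_2(S_t,\mathbb Q)$, the function $I(t)-\int_c\omega_t$ is holomorphic and not identically zero on the universal cover of $\Delta^*$. With (1.2.1) this proves the last assertion.

## 4. Proof of the density theorems

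**4.1. Construction.** Let $2\le n\le d-2$. Keep the notation of (3.4), and fix $t$ with $\langle\zeta_t,\omega_t\rangle\ne0$. Put $G(z)=z_1^d+\dots+z_{n-1}^d$, and consider the smooth hypersurface
$$X_t=\{f_t(x)=G(z)\}\subset\mathbb P^{n+1}.$$
For $n\ge3$, let $Y^\circ=\{G(y)=1\}\subset\mathbb C^{n-1}$, and let $Y$ be its closure in $\mathbb P^{n-1}$. For $n=2$, let $Y=Y^\circ$ be the point $y_1=1$. There is a morphism
$$\phi:S_t\times Y^\circ\to X_t,\qquad\bigl((x:w),y\bigr)\mapsto(x:wy).$$
For each $y$ it restricts to a linear embedding $\phi_y$ of $S_t$. Let $\Gamma_\phi\in\mathrm{CH}^n(S_t\times Y\times X_t)$ be the closure of its graph.

Since $d\ge n+2$, we have a holomorphic $n$-form on $X_t$, given in the chart $x_0=1$ by
$$\alpha=\mathrm{Res}\ \frac{z_1^{d-n-2}\,dx_1\wedge dx_2\wedge dz_1\wedge\dots\wedge dz_{n-1}}{f_t(x)-G(z)}.$$
Let $\kappa$ be the restriction to $Y^\circ$ of the contraction of $dy_1\wedge\dots\wedge dy_{n-1}$ with the Euler field. It vanishes nowhere, because the Euler field is transversal to $Y^\circ$. Substituting $z=wy$ gives $G(z)=w^d$ and $dz_1\wedge\dots\wedge dz_{n-1}=w^{n-2}dw\wedge\kappa$. Hence
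$$\Gamma_\phi^*\alpha=\pm\,\omega_t\wedge\beta,\qquad\beta=y_1^{d-n-2}\kappa\ne0.\tag{4.1.1}$$
The left side is holomorphic on $S_t\times Y$, so $\beta$ is holomorphic on $Y$.

**4.2. Hypersurfaces through a curve.** For $h\in B$, let
$$V_h=\{F\in U_{n,d}\mid F(x,0)=h(x)\}.$$
This is a Zariski open subset of an affine space. Its members meet the plane $z=0$ in the curve $C$. Let $W$ be the union of the $V_h$. It is an open subset of the product of $B$ with a vector space.

We have
$$GL_{n+2}(\mathbb C)\cdot W=U_{n,d}.\tag{4.2.1}$$
Indeed, a general linear section of dimension two of a smooth hypersurface is smooth, and a singular member of a Lefschetz pencil on it is a plane curve with one node.

**4.3. Theorem.** *Let $n\ge2$ and $d\ge n+2$, and let $h\in B$ be of torsion type. Then $\zeta_C$ is indecomposable on a very general member of $V_h$.*

*Proof.* By (4.1.1), Theorem (2.3) applies to $\zeta_t$ and $\Gamma_\phi$ with hypothesis (a). So $\phi_{y*}\zeta_t$ is indecomposable on $X_t$ for some $y\in Y^\circ$. This is the cycle $\zeta_C$ on the section of $X_t$ by the plane $z=tx_0y$. After a linear change of coordinates, we conclude that $\zeta_C$ is indecomposable on the member
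$$h(x)+t^dx_0^d-G(z+tx_0y)$$
of $V_h$. Now apply (1.4) to the cycle $(C\times V_h,\varphi)$ on the universal hypersurface over $V_h$.

**4.4. Proof of Theorem (0.1).** Assume $d\ge n+2$. By (4.3) and Baire's theorem, the hypersurfaces with an indecomposable cycle are dense in $V_h$ whenever $h$ is of torsion type. By (3.3) they are dense in $W$, and by (4.2.1) they are dense in $U_{n,d}$. The case $d\le n+1$ is (1.5).

**4.5. Lemma.** *Let $n=2$ and $d\ge4$. For $h$ in a dense Zariski open subset of $B$, no nonzero class in $H^2_{\rm prim}$ has a finite orbit under the monodromy group of $V_h$.*

*Proof.* The monodromy group $M$ of $U_{2,d}$ acts irreducibly on $H^2_{\rm prim}$, see [25, Ch. 3]. The surjection $GL_4\times W\to U_{2,d}$ has irreducible fibers, since the planes cutting a given surface in a curve with one node form an open subset of the dual surface. So it is surjective on fundamental groups, and the monodromy group of $W$ is also $M$.

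The map $W\to B$ is a topological fibration over a dense Zariski open subset. For $h$ in this subset, the monodromy group $M_h$ of $V_h$ is normal in $M$. The classes with finite $M_h$-orbit therefore form an $M$-stable subspace. If this subspace is nonzero, then $M_h$ is finite, and the period map is locally constant on $V_h$ by the theorem of the fixed part. This contradicts the infinitesimal Torelli theorem [25, Ch. 6], because $\dim V_h=\binom{d+2}3>16=\dim GL_4$.

**4.6. Proof of Theorem (0.2).** Let $h$ be of torsion type, defined over $\overline{\mathbb Q}$, and as in (4.5). Choose $\varphi$ over $\overline{\mathbb Q}$. By (3.3), (4.2.1) and the density of $GL_4(\overline{\mathbb Q})$, it suffices to show that the required surfaces are dense in $V_h$.

The primitive part of the real regulator of $\zeta_C$ is a real analytic section of a vector bundle on $V_h$. We claim that it is not identically zero. Otherwise it vanishes on the family $S_t$, which lies in $V_h$ after the substitution $w=z+tx_0$. The primitive part of $cl(\zeta_t)$ is a normal function, so it has local holomorphic lifts $\nu$ with $\nabla_t\nu\in F^1$. The vanishing means that $\nu=\nu_1+\nu_2$, where $\nu_1$ is a real section and $\nu_2$ is a section of $F^2$, both real analytic. Then
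$$\nabla_{\bar t}\,\nu_1=-\nabla_{\bar t}\,\nu_2\in F^2,\qquad\nabla_t\nu_1=\nabla_t\nu-\nabla_t\nu_2\in F^1.$$
These two derivatives are complex conjugate, and $F^1\cap\overline{F^2}=0$. So $\nu_1$ is flat. Pairing with $\omega_t$ shows that $I(t)$ is locally a linear combination of periods with constant coefficients. By analytic continuation it is single valued, contrary to (3.5). This proves the claim, and the section is nonzero on a dense open subset $V'\subset V_h$.

To control the Picard number we follow Terasoma [23]. Let $k\subset\mathbb C$ be a number field containing $\sqrt{-1}$ and the coefficients of $h$. Consider the representation of the étale fundamental group of the $k$-variety $V_h$ on $H^2_{\rm prim}(\mathbb Q_\ell(1))$. By [20, 10.6], for $F\in V_h(k)$ outside a thin set, the Galois group of $k$ acting at $F$ has the same image as this fundamental group. Divisor classes have finite Galois orbits, so for such $F$ they have finite $M_h$-orbits. Since taking invariants commutes with extension of scalars, (4.5) shows that the surface $F=0$ has geometric Picard number one.

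The complement of a thin set in $V_h(k)$ is dense in $V_h(\mathbb C)$, by weak approximation and [21, 3.5.3]. Its points in $V'$ have all three properties.

## 5. Cycles of other codimensions

**5.1. Joins.** For $i=1,2$, let $X_i=\{f_i=0\}\subset P_i=\mathbb P^{n_i+1}$ be a smooth hypersurface of degree $d$, with $n_i\ge0$. Let $H_{\rm prim}(X_i)$ be the kernel of the Gysin map $H^{n_i}(X_i)\to H^{n_i+2}(P_i)$. We omit Tate twists in this section.

Using disjoint sets of variables, put $X=\{f_1+f_2=0\}$. This is a smooth hypersurface of dimension $n_1+n_2+2$. It contains the line joining any point of $X_1$ to any point of $X_2$. The family of these lines is a correspondence $J$ from $X_1\times X_2$ to $X$. The next lemma is essentially in [22], and for $n_2=0$ compare [18, 4.3].

**5.2. Lemma.** *We have $J^*H_{\rm prim}(X)\supset H_{\rm prim}(X_1)\otimes H_{\rm prim}(X_2)$.*

*Proof.* The blow-up of the ambient space along $P_1\sqcup P_2$ is a $\mathbb P^1$-bundle over $P_1\times P_2$. It contains the blow-up $\widetilde X$ of $X$ along $X_1\sqcup X_2$, whose exceptional divisors are $D_1=X_1\times P_2$ and $D_2=P_1\times X_2$. Let $\pi:E\to X_1\times X_2$ be the restriction of the bundle, and $\iota:E\to\widetilde X$ the inclusion. The divisor $E$ meets each $D_i$ transversally along a copy of $X_1\times X_2$. The pull-back of $X_1\subset P_1$ to $\widetilde X$ is $E+dD_1$, so $E$ has degree $-d$ on the fibers of $\pi$.

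Let $a\in H_{\rm prim}(X_1)\otimes H_{\rm prim}(X_2)$. The restriction of $\iota_*\pi^*a$ to $D_i$ is the Gysin image of $a$, which is zero. So $\iota_*\pi^*a$ is the pull-back of a class $\alpha$ on $X$, and
$$J^*\alpha=\pi_*\iota^*\iota_*\pi^*a=-d\,a.$$
The images under $\pi_*$ of the powers of the hyperplane class come from $P_1\times P_2$, so they are orthogonal to $a$. Hence $\alpha$ is primitive.

**5.3. Proof of Theorem (0.3).** Put $r=n-p+1$. The hypotheses say that $r\ge1$ and $2\le2p-n\le r(d-2)$. In particular $d\ge3$. Choose integers
$$d-2\ge n_1\ge\dots\ge n_r\ge0,\qquad\sum n_i=2p-n,$$
with $n_1$ as large as possible. Take smooth hypersurfaces $X_i=\{f_i=0\}$ of degree $d$ and dimension $n_i$. Then $X=\{f_1+\dots+f_r=0\}$ is smooth of dimension $n$.

Composing joins gives a correspondence $J\in\mathrm{CH}^p(X_1\times\dots\times X_r\times X)$, which is the diagonal if $r=1$. By (5.2) and induction, the image of $J^*$ contains $\bigotimes H_{\rm prim}(X_i)$. If $n_i>0$, then $X_i$ has a nonzero holomorphic $n_i$-form $\alpha_i$, and we put $X_i'=X_i$. If $n_i=0$, we take a nonzero function $\alpha_i$ on $X_i$ with sum zero, and a point $X_i'\subset X_i$ where it does not vanish. In both cases $\alpha_i$ is primitive.

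If $d\ge4$, then $n_1\ge2$. Take for $(X_1,\alpha_1)$ the pair $(X_t,\alpha)$ of (4.1) in dimension $n_1$, and put $Y'=Y\times X_2'\times\dots\times X_r'$. Let $\Gamma$ be the correspondence from $S_t\times Y'$ to $X$ obtained by composing $J$ with $\Gamma_\phi$ and the inclusions $X_i'\subset X_i$. By (4.1.1), the image of $\Gamma^*$ contains $\omega_t\wedge\beta\wedge\alpha_2\wedge\dots\wedge\alpha_r$. So hypothesis (a) of (2.3) holds for $\zeta_t$.

If $d=3$, then $n_1=n_2=1$. There are elliptic curves whose product $S$ carries a cycle in $\mathrm{CH}^2(S,1)$ with nonzero reduced class ([2, §6], [7]). Take these curves for $X_1,X_2$, and put $Y'=X_3'\times\dots\times X_r'$. Every holomorphic 2-form on $S$ is a multiple of $\alpha_1\wedge\alpha_2$, so the restriction of $J$ to $S\times Y'$ satisfies hypothesis (b).

In both cases $\dim Y'=2p-n-2$, and (2.3) gives both assertions.

**5.4. Remark.** The range in (0.3) should be optimal. If $2p\le n+1$, the conjectures of Beilinson and Bloch imply that the primitive cohomology contributes nothing to $\mathrm{CH}^p(X,1)_{\mathbb Q}$. If $2p\ge n+2$ and $d(n-p+1)\le n+1$, then together with the generalized Hodge conjecture they imply $\mathrm{CH}_i(X)_{\mathbb Q}=\mathbb Q$ for $0\le i\le n-p$. A decomposition of the diagonal as in (1.5) would then make all of $\mathrm{CH}^p(X,1)$ decomposable. For $2p=n+2$ they predict that $\mathrm{CH}^p_{\rm ind}(X,1)_{\mathbb Q}$ is countable. Apart from (1.5), we do not prove these converse statements.

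## References

[1] André, Y., Corvaja, P. and Zannier, U., The Betti map associated to a section of an abelian scheme, Invent. Math. 222 (2020), 161–202.

[2] Beilinson, A., Higher regulators and values of $L$-functions, J. Soviet Math. 30 (1985), 2036–2070.

[3] ———, Notes on absolute Hodge cohomology, Contemp. Math. 55 (1986), 35–68.

[4] Bloch, S., Algebraic cycles and higher $K$-theory, Adv. Math. 61 (1986), 267–304.

[5] Bloch, S. and Srinivas, V., Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983), 1235–1253.

[6] Brieskorn, E., Über die Auflösung gewisser Singularitäten von holomorphen Abbildungen, Math. Ann. 166 (1966), 76–102.

[7] Chen, X. and Lewis, J. D., The Hodge-$\mathcal D$-conjecture for K3 and abelian surfaces, J. Algebraic Geom. 14 (2005), 213–240.

[8] Ciliberto, C., Harris, J. and Miranda, R., General components of the Noether–Lefschetz locus and their density in the space of all surfaces, Math. Ann. 282 (1988), 667–680.

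[9] Collino, A., Indecomposable motivic cohomology classes on quartic surfaces and on cubic fourfolds, in: Algebraic $K$-theory and its applications, World Scientific, 1999, pp. 370–402.

[10] Collino, A. and Fakhruddin, N., Indecomposable higher Chow cycles on Jacobians, Math. Z. 240 (2002), 111–139.

[11] Grushevsky, S., Krichever, I. and Norton, C., Real-normalized differentials: limits on stable curves, Russian Math. Surveys 74 (2019), 265–324.

[12] Jannsen, U., Deligne homology, Hodge-$\mathcal D$-conjecture, and motives, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988, pp. 305–372.

[13] Kerr, M. and Lewis, J. D., The Abel–Jacobi map for higher Chow groups, II, Invent. Math. 170 (2007), 355–420.

[14] Levine, M., Localization on singular varieties, Invent. Math. 91 (1988), 423–464.

[15] Müller-Stach, S., Constructing indecomposable motivic cohomology classes on algebraic surfaces, J. Algebraic Geom. 6 (1997), 513–543.

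[16] Otwinowska, A., Asymptotic bounds for Nori's connectivity theorem, arXiv:math/0403150.

[17] Rosenschon, A. and Saito, M., Cycle map for strictly decomposable cycles, arXiv:math/0104079.

[18] ———, Nonvanishing of external products for higher Chow groups, arXiv:math/0112058.

[19] Saito, M., Bloch's conjecture, Deligne cohomology and higher Chow groups, arXiv:math/9910113.

[20] Serre, J.-P., Lectures on the Mordell–Weil theorem, Vieweg, 1989.

[21] ———, Topics in Galois theory, Jones and Bartlett, 1992.

[22] Shioda, T. and Katsura, T., On Fermat varieties, Tôhoku Math. J. 31 (1979), 97–115.

[23] Terasoma, T., Complete intersections with middle Picard number 1 defined over $\mathbb Q$, Math. Z. 189 (1985), 289–296.

[24] Voisin, C., Nori's connectivity theorem and higher Chow groups, J. Inst. Math. Jussieu 1 (2002), 307–329.

[25] ———, Hodge theory and complex algebraic geometry II, Cambridge Univ. Press, 2003.
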